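\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{mcoro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{demo}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tX}{\widetilde X}
\newcommand{\tU}{\widetilde U}
\newcommand{\tm}{\widetilde m}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\tdelta}{\widetilde\delta}

\title{A short proof of the correspondence between harmonic and Gibbs measures for foliations with negatively curved leaves}
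\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Alvarez's theorem that the harmonic measures of a compact lamination with negatively curved leaves correspond bijectively to the $H$-Gibbs measures of its foliated geodesic flow. A scaling argument and Harnack's inequality replace the distortion estimates, the theory of Gibbs $u$-states and the Hopf argument.
\end{abstract}

\section{Introduction}

A lamination of a compact space may have no transverse invariant measure. Once its leaves are given Riemannian metrics, however, it always carries \emph{harmonic measures}, which are the stationary measures of leafwise Brownian motion \cite{Gar}. When the leaves are negatively curved, one looks for their counterparts in the dynamics of the \emph{foliated geodesic flow} $G_t$.

For hyperbolic surfaces these counterparts were found by Mart\'inez and Bakhtin--Mart\'inez \cite{Mar,BM}: a harmonic measure has a unique lift invariant under $G_t$ and the unstable horocyclic flow. Connell and Mart\'inez extended this to locally symmetric leaves \cite{CM}. The case of variable curvature is due to Alvarez \cite{Al1}. Our purpose is to give a simpler proof of his theorem.

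\paragraph{Harmonic and Gibbs measures.} In the universal cover of a leaf, sending a vector to the forward endpoint of its geodesic identifies each unstable horosphere with the sphere at infinity minus a point. The exit distribution of Brownian motion therefore defines a measure class on unstable manifolds, the \emph{harmonic class}. An \emph{$H$-Gibbs measure} is a $G_t$-invariant measure on the unit tangent bundle $T^1\F$ whose unstable conditional measures are absolutely continuous with respect to this class.

\begin{mtheorem}[Alvarez]
Let $\F$ be a lamination of a compact metrizable space $M$ by $C^\infty$ leaves, equipped with $C^\infty$ metrics of negative sectional curvature that are transversally continuous in the $C^\infty$-topology. Let $\TT$ be a complete transversal. Then:
\begin{itemize}
\item each harmonic measure induces on $\TT$ the same measure as exactly one $H$-Gibbs measure;
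\item each $H$-Gibbs measure induces on $\TT$ the same measure as exactly one harmonic measure.
\end{itemize}
\end{mtheorem}

The induced measures are the transverse measures of the local disintegrations, normalized as in the construction of \cite[\S4.4]{Al1}; see Definitions \ref{d:indm} and \ref{d:indmu}. That construction need not preserve total mass. We therefore prove the theorem for finite measures of any mass, with exact equality of the induced measures. It follows for probability measures, the induced measures being rescaled to mass one. We check in \S\ref{s:norm} that a suitable choice of the constants left free in \cite{Al1} removes even this rescaling.

We also recover the following consequence from \cite{Al1}.

\begin{mcoro}
If the leaves have constant curvature $-1$, the projection $T^1\F\to M$ maps the Gibbs $u$-states of $G_t$ bijectively onto the harmonic measures.
\end{mcoro}

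\paragraph{The scaling argument.} The proof in \cite{Al1} lifts ergodic harmonic measures leaf by leaf, using a lemma of Ghys on holonomy. It then uses the H\"older continuity of the Poisson kernel and distortion estimates, both to adapt the theory of Gibbs $u$-states of \cite{BDV} and to obtain the absolute continuity of the stable foliation. Uniqueness comes from a Hopf argument.

Our proof needs none of these. It quotes four standard facts about a single simply connected manifold (Theorem \ref{t:potential}) and has three steps:
\begin{itemize}
\item we gather the universal covers of the leaves in one space, where the integral representation of harmonic functions turns harmonic measures into \emph{conformal} measures at infinity (Proposition \ref{p:harm});
\item we deduce from Harnack's inequality that a harmonic measure is determined by the measure it induces on $\TT$ (Proposition \ref{p:unique});
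\item we show by a scaling argument that the same conformal measures describe all $H$-Gibbs measures (Propositions \ref{p:scaling} and \ref{p:gibbs}).
\end{itemize}

The last step is easy to picture for hyperbolic surfaces. Let $h_u$ be the unstable horocyclic flow and let $\mu$ be $G_t$-invariant. Since $G_sh_uG_{-s}=h_{e^su}$, the total variation $\|(h_u)_*\mu-\mu\|$ does not depend on $u>0$. If the conditional measures of $\mu$ on horocycles are absolutely continuous, it tends to $0$ with $u$, because translations are continuous in $L^1$. So it vanishes. This is Mautner's argument \cite{Mau}. In variable curvature we replace $h_u$ by a symmetric kernel on the horospheres, weighted as in the Metropolis algorithm so that no regularity of the reference measures is needed.

Several other ingredients are borrowed. The elementary measures $m_{o,\xi}$ and $\mu_{o,\xi}$ below, and the idea of integrating both against one transverse measure, come from \cite{Al1}, where the underlying ``unrolling'' is credited to Brunella. Harmonic densities on universal covers of leaves are used in \cite{Mat,CM}. The use of the uniqueness of the integral representation to get uniqueness of lifts is suggested in \cite[\S3.2]{Al1}, following \cite{BM}. The construction of $\mu_{o,\xi}$ from Na\"im's kernel \cite{N} follows Kaimanovich \cite{K}; see also Ledrappier \cite{L}. The optimal constant trick in Proposition \ref{p:unique} is familiar from Martin boundary theory.

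\section{Laminations and their universal cover}

\subsection{Foliated spaces and the geodesic flow}

As in \cite{Al1}, the leaves have dimension $d\geq2$, and $\TT=\bigsqcup_{i\in I}T_i$ is the transversal of a finite good atlas. This means that each chart $U_i\simeq(\text{cube})\times T_i$ is a relatively compact part of a larger chart, and that a plaque of $U_i$ meets at most one plaque of $U_j$, in a connected set. We identify $T_i$ with the slice of $U_i$ through a fixed point of the cube.

We write $X=T^1\F$, and $c_v$ for the geodesic with initial velocity $v$, so that $G_tv=c_v'(t)$. By compactness the leaves are complete and their curvatures lie in an interval $[-b^2,-a^2]$ with $a>0$.

All measures are nonnegative and Borel. A $\sigma$-finite measure is disintegrated over a finite measure on the base, after multiplying it by a positive integrable function. The notation $A\asymp B$ means that $A/B$ lies between two positive constants depending only on the lamination, its metric and the atlas.

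\subsection{The universal cover}

For $x\in\TT$, let $N_x$ be the tangent space $T_x\F$ with the metric pulled back by the exponential map, and let $o_x$ be its origin. By the Cartan--Hadamard theorem, $N_x$ is the universal cover of the leaf of $x$. Put
$$\tM=\bigsqcup_{x\in\TT}N_x\simeq\TT\times\R^d,\qquad\tX=\bigsqcup_{x\in\TT}T^1N_x .$$
These spaces are locally compact and second countable. The exponential map and its differential define surjections $p:\tM\to M$ and $p:\tX\to X$. They are local homeomorphisms, being local isometries along the leaves and holonomy maps transversally. The second one commutes with the geodesic flows.

The plaque of $x$ lifts to a neighbourhood $P_x$ of $o_x$ in $N_x$, and
$$B(o_x,r_0)\subset P_x\subset B(o_x,r_1)$$
with $r_0,r_1>0$ independent of $x$. The set $\tU=\bigcup_xP_x$ is a copy of $\bigsqcup_iU_i$.

\paragraph{Deck transformations.} A finite chain of charts determines a holonomy map $\tau$ between open subsets of $\TT$. For $x$ in its domain, the corresponding chain of plaques gives a homotopy class of leafwise paths from $x$ to $\tau x$, hence an isometry $\gamma:N_x\to N_{\tau x}$ with $p\circ\gamma=p$. These isometries form a homeomorphism $\gamma$ between two unions of fibres, and $\dist(\gamma o_x,o_{\tau x})$ is bounded in terms of the length of the chain. We call $\gamma$ a \emph{deck transformation}. It also acts on $\tX$.

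There are countably many deck transformations, and any two points with the same image under $p$ are related by one of them. A measure is \emph{deck-invariant} if each $\gamma$ carries its restriction to the domain of $\gamma$ onto its restriction to the range.

The \emph{lift} $\tm$ of a measure $m$ on $M$ is defined by $\tm(E)=m(p(E))$ for the Borel sets $E$ on which $p$ is injective. If $m$ is finite, $\tm$ is finite on compact sets. Measures on $X$ are lifted in the same way.

\begin{lemma}\label{l:descent}
Lifting is a bijection from the measures on $M$ onto the deck-invariant measures on $\tM$, and $m(M)\leq\tm(\tU)\leq|I|\,m(M)$. The same holds for $X$, $\tX$ and $T^1\tU$.
\end{lemma}

\begin{demo}
Lifts are clearly deck-invariant. Conversely, suppose that $p$ maps two Borel sets $E$ and $E'$ injectively onto the same set. Then $E$ can be cut into countably many Borel pieces whose images under suitable deck transformations partition $E'$. A deck-invariant measure thus gives the same mass to $E$ and $E'$, so it descends to $M$. The inequalities hold because each point has between $1$ and $|I|$ preimages in $\tU$. The proof for $X$ is identical.
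\end{demo}

\section{Harmonic measures and measures at infinity}

\subsection{Potential theory in negative curvature}

Let $N$ be a complete simply connected $d$-manifold with sectional curvatures in $[-b^2,-a^2]$. Denote by $N(\infty)$ its sphere at infinity, by $g$ its Green function, and by $w_z$ the exit distribution on $N(\infty)$ of Brownian motion started at $z$.

\begin{theorem}\label{t:potential}
The following hold, with constants $\kappa,C$ depending only on $d,a,b$.
\begin{enumerate}
\item \emph{(Harnack's inequality \cite{CY}.)} Every positive harmonic function $h$ on $N$ satisfies $h(z)\leq e^{\kappa\,\dist(z,z')}h(z')$.
\item \emph{(Integral representation \cite{AS,An}.)} For $\xi\in N(\infty)$ the limit
$$k(o,z;\xi)=\lim_{y\to\xi}\frac{g(z,y)}{g(o,y)}$$
exists. It is positive, continuous, harmonic in $z$, and $dw_z/dw_o=k(o,z;\cdot)$. Every positive harmonic function equals $\int k(o,\cdot\,;\xi)\,d\eta(\xi)$ for a unique finite measure $\eta$ on $N(\infty)$.
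\item \emph{(Ancona's inequality \cite{An}.)} If $z$ lies on the segment $[y,y']$, at distance at least $1$ from both ends, then
$$C^{-1}\leq\frac{g(y,y')}{g(z,y)\,g(z,y')}\leq C.$$
\item \emph{(Measure of cones \cite{BH}; see also \cite{KL}.)} The trace on $N(\infty)$ of a cone with vertex $o$ and angle $\theta\leq\pi/2$ has $w_o$-measure at least $C^{-1}\theta^{C}$.
\end{enumerate}
\end{theorem}

\paragraph{Measurability.} We apply this to each $N_x$. A continuous orthonormal frame along $\TT$ identifies $N_x$ with $\R^d$, carrying a metric that depends continuously on $x$, and identifies
$$\cS=\{(x,\xi):x\in\TT,\ \xi\in N_x(\infty)\}$$
with $\TT\times S^{d-1}$. The Green function is the increasing limit of the Dirichlet Green functions of balls, which depend continuously on $x$. Hence it is Borel in all its variables, including $x$. So are $k$, the endpoints of geodesics and the Busemann functions, which are limits of sequences of Borel functions.

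The map $(x,\eta)\mapsto(x,\int k(o_x,\cdot\,;\xi)\,d\eta(\xi))$ is a Borel injection between standard Borel spaces, so its inverse is Borel \cite[Corollary 15.2]{Ke}. Thus the measure representing $h$ is a Borel function of $(x,h)$. This applies in particular to $w_{o_x}$, which represents the constant $1$.

\subsection{Conformal measures}

A finite measure $m$ on $M$ is \emph{harmonic} if in each chart it has the form $h(z,x)\,d\Leb(z)\,d\nu(x)$, where $\Leb$ is the Riemannian volume of the plaque of $x$ and $h(\cdot,x)\geq0$ is harmonic.

For $o\in N$ and $\xi\in N(\infty)$ put $m_{o,\xi}=k(o,\cdot\,;\xi)\,\Leb$. The definition of $k$ gives
\begin{equation}\label{e:basem}
m_{o,\xi}=k(o,o';\xi)\,m_{o',\xi}.
\end{equation}
For $\alpha=(x,\xi)\in\cS$ write $m_\alpha=m_{o_x,\xi}$, a measure on $N_x$. For a measure $\eta$ on $\cS$ put
$$\tm_\eta=\int_\cS m_\alpha\,d\eta(\alpha).$$
By Harnack's inequality and volume comparison,
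\begin{equation}\label{e:massm}
m_\alpha(P_x)\asymp1,\qquad\text{hence}\qquad\tm_\eta(\tU)\asymp\eta(\cS).
\end{equation}

Let $\gamma$ be a deck transformation with holonomy $\tau$. Restrict $\eta$ to the pairs $(x,\xi)$ with $x$ in the domain of $\tau$, multiply it by $k(\gamma o_x,o_{\tau x};\gamma\xi)$, and push it forward by $(x,\xi)\mapsto(\tau x,\gamma\xi)$. Call the result $\gamma\cdot\eta$. By Harnack's inequality it is finite if $\eta$ is. Since $\gamma_*m_{o,\xi}=m_{\gamma o,\gamma\xi}$, relation \eqref{e:basem} gives
\begin{equation}\label{e:equivm}
\gamma_*\tm_\eta=\tm_{\gamma\cdot\eta}.
\end{equation}

\begin{defi}
A finite measure $\eta$ on $\cS$ is conformal if $\gamma\cdot\eta=\eta$ over the range of every deck transformation $\gamma$.
\end{defi}

\begin{proposition}\label{p:harm}
If $\eta$ is conformal, $\tm_\eta$ is the lift of a harmonic measure $m_\eta$. The map $\eta\mapsto m_\eta$ is a bijection from conformal measures onto harmonic measures.
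\end{proposition}

\begin{demo}
If a finite measure $\eta$ is disintegrated over $\TT$ as $\int\eta_x\,d\nu(x)$, then
\begin{equation}\label{e:fibres}
\tm_\eta=\int h_x\,\Leb_{N_x}\,d\nu(x),\qquad h_x=\int k(o_x,\cdot\,;\xi)\,d\eta_x(\xi).
\end{equation}
The uniqueness of disintegrations and of the integral representation shows that $\eta\mapsto\tm_\eta$ is injective on finite measures. By \eqref{e:equivm}, $\tm_\eta$ is therefore deck-invariant if and only if $\eta$ is conformal. In that case it descends to a measure $m_\eta$, which is finite by \eqref{e:massm} and harmonic by \eqref{e:fibres}.

It remains to write the lift of a harmonic measure $m$ as $\tm_\eta$ with $\eta$ finite. Disintegrate $\tm=\int\tm_x\,d\nu(x)$ along the fibres $N_x$. Cover $\tM$ by countably many product boxes, each mapped injectively by $p$ into a chart. By uniqueness of the disintegration in each box, almost every $\tm_x$ has a density $h_x$ that is harmonic on all of $N_x$. It is nonnegative and nonzero, hence positive. Multiplying $\nu$ by a function, we may assume that $h_x(o_x)=1$. Let $\eta_x$ represent $h_x$ and put $\eta=\int\eta_x\,d\nu(x)$. Then $\tm=\tm_\eta$, and $\eta$ is finite by \eqref{e:massm} and Lemma \ref{l:descent}.
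\end{demo}

\subsection{The induced measure}

\begin{defi}\label{d:indm}
The measure $\widehat m$ induced on $\TT$ by $m=m_\eta$ is the projection of $\eta$ to $\TT$. Equivalently, $m=h(z,x)\,d\Leb(z)\,d\widehat m(x)$ in each chart $U_i$, with the harmonic densities normalized by $h=1$ on $T_i$.
\end{defi}

The map $m\mapsto\widehat m$ is additive and positively homogeneous.

\begin{proposition}\label{p:unique}
A harmonic measure is determined by the measure it induces on $\TT$.
\end{proposition}

\begin{demo}
By Harnack's inequality the normalized densities satisfy $h\asymp1$. The charts cover $M$, so there is $C_0\geq1$ such that for all harmonic measures $m_1,m_2$,
\begin{equation}\label{e:order}
\widehat m_1\leq\widehat m_2\quad\Longrightarrow\quad m_1\leq C_0\,m_2 .
\end{equation}
Suppose that $\widehat m_1=\widehat m_2$, and let $c\geq1$ be the least number such that $m_1\leq c\,m_2$. The measure $c\,m_2-m_1$ is harmonic and induces $(c-1)\widehat m_2$. By \eqref{e:order} it is at least $(c-1)m_2/C_0$, so
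$$m_1\leq\Big(c-\frac{c-1}{C_0}\Big)m_2 .$$
Minimality forces $c=1$. Thus $m_1\leq m_2$, and by symmetry $m_1=m_2$.
\end{demo}

\section{$H$-Gibbs measures and measures at infinity}

\subsection{Elementary invariant measures}

Fix $o\in N$ and $\xi\in N(\infty)$. The center unstable leaf $\{v\in T^1N:c_v(-\infty)=\xi\}$ has coordinates
$$(\zeta,t)\in(N(\infty)\setminus\{\xi\})\times\R,$$
where $\zeta=c_v(+\infty)$ and $t$ is the value at $c_v(0)$ of the Busemann function of $\xi$ that vanishes at $o$. The geodesic flow translates $t$, and the unstable leaves are the level sets of $t$.

If $c$ is the geodesic from $\xi$ to $\zeta$, put
$$\Theta_o(\xi,\zeta)=\limsup_{s,s'\to+\infty}\frac{g(c(-s),c(s'))}{g(o,c(-s))\,g(o,c(s'))}.$$
This is Na\"im's kernel; we shall not need to know that the limit exists. By the definition of $k$, for every $z\in N$,
\begin{equation}\label{e:theta}
\Theta_o(\xi,\zeta)=k(o,z;\xi)\,k(o,z;\zeta)\,\Theta_z(\xi,\zeta).
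\end{equation}
We define a measure on $N(\infty)\setminus\{\xi\}$ and a flow-invariant measure on the center unstable leaf by
$$d\lambda_{o,\xi}(\zeta)=\Theta_o(\xi,\zeta)\,dw_o(\zeta),\qquad\mu_{o,\xi}=\lambda_{o,\xi}\otimes dt .$$

\begin{lemma}\label{l:elementary}
\begin{enumerate}
\item The measure $\lambda_{o,\xi}$ is in the harmonic class. It gives positive finite mass to every nonempty relatively compact open subset of $N(\infty)\setminus\{\xi\}$.
\item We have $\lambda_{o,\xi}=k(o,o';\xi)\,\lambda_{o',\xi}$ and $\mu_{o,\xi}=k(o,o';\xi)\,\mu_{o',\xi}$.
\item For $r>0$, the mass $\mu_{o,\xi}(T^1B(o,r))$ lies between two positive constants depending only on $r,d,a,b$.
\end{enumerate}
\end{lemma}

\begin{demo}
Let $z$ be the point of $c$ nearest to $o$, and let $\rho=\dist(o,z)$. Ancona's inequality gives $C^{-1}\leq\Theta_z(\xi,\zeta)\leq C$. By \eqref{e:theta} and Harnack's inequality,
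\begin{equation}\label{e:bounds}
C^{-1}e^{-2\kappa\rho}\leq\Theta_o(\xi,\zeta)\leq Ce^{2\kappa\rho}.
\end{equation}
Together with Theorem \ref{t:potential}(4), this proves the first item. The second follows from \eqref{e:theta} and $dw_{o'}=k(o,o';\cdot)\,dw_o$.

A geodesic spends time at most $2r$ in $B(o,r)$, and meets it only if $\rho<r$. So \eqref{e:bounds} gives the upper bound in the third item. For the lower bound, comparison with curvature $-a^2$ gives
$$\cosh(a\rho)\,\sin\tfrac12\angle_o(\xi,\zeta)\leq1 .$$
Hence $\rho\leq r/2$ for all $\zeta$ in a cone with vertex $o$, opposite to $\xi$, whose angle depends only on $a$ and $r$. These geodesics spend time at least $r$ in $B(o,r)$. We conclude with \eqref{e:bounds} and Theorem \ref{t:potential}(4).
\end{demo}

\paragraph{Remark.} On an unstable leaf, the measure $k(c_v(0),o;\xi)\,d\lambda_{o,\xi}(v)$ does not depend on $o$. The flow multiplies these measures by the cocycle $k(c_v(-t),c_v(0);\xi)$, whose logarithmic derivative is the potential $H$ of \cite{Al1}. So they are reference measures in the sense of \cite[\S4.1]{Al1}, and $\mu_{o,\xi}$ is the corresponding measure $\mu_\xi$ of \cite[\S4.4]{Al1}.

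\medskip

For $\alpha=(x,\xi)\in\cS$ write $\lambda_\alpha=\lambda_{o_x,\xi}$ and $\mu_\alpha=\mu_{o_x,\xi}$. For a measure $\eta$ on $\cS$ define a flow-invariant measure on $\tX$ by
$$\tmu_\eta=\int_\cS\mu_\alpha\,d\eta(\alpha).$$
Lemma \ref{l:elementary} gives the exact analogues of \eqref{e:massm} and \eqref{e:equivm}:
\begin{gather}
\mu_\alpha(T^1P_x)\asymp1,\qquad\text{hence}\qquad\tmu_\eta(T^1\tU)\asymp\eta(\cS),\label{e:massmu}\\
\gamma_*\tmu_\eta=\tmu_{\gamma\cdot\eta}.\label{e:equivmu}
\end{gather}

\subsection{Densities on unstable leaves}

\begin{defi}
A finite measure on $X$ is an $H$-Gibbs measure if it is $G_t$-invariant and its conditional measures on unstable plaques are absolutely continuous with respect to the harmonic class.
\end{defi}

\begin{proposition}\label{p:scaling}
The lift of an $H$-Gibbs measure $\mu$ equals $\tmu_\eta$ for some finite measure $\eta$ on $\cS$.
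\end{proposition}

\begin{demo}
We use the Borel coordinates $(\alpha,\zeta,t)$ on $\tX$. The lift $\tmu$ is finite on compact sets and invariant under translations of $t$. So it is the product of $dt$ with a $\sigma$-finite measure in $(\alpha,\zeta)$. Disintegrate the latter over a finite measure $\eta_0$ on $\cS$. The resulting measures in $\zeta$ are the conditional measures of $\tmu$ on the unstable leaves. These leaves are countable unions of lifted plaques, so the conditional measures are absolutely continuous with respect to $\lambda_\alpha$. Therefore
$$\tmu=f\,\tmu_{\eta_0},\qquad f=f(\alpha,\zeta)\in[0,\infty).$$
We must show that $f$ does not depend on $\zeta$.

\medskip\noindent\emph{Measuring oscillation.} Let $W$ be an unstable leaf in $\tX$, and let $\lambda$ be the measure $\lambda_\alpha$ it carries. For $v\in W$ and $s\in\R$ put
$$B_s(v)=\{v'\in W:\dist(c_v(s),c_{v'}(s))<1\}.$$
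For $v'\neq v$, this distance increases from $0$ to $\infty$ with $s$. So the sets $B_s(v)$ are nested relatively compact open neighbourhoods of $v$ in $W$. They shrink to $v$ as $s\to+\infty$ and exhaust $W$ as $s\to-\infty$. For a Borel function $\varphi$ on $\tX$ define
\begin{gather*}
q_s(v,v')=\frac{\mathbf 1_{B_s(v)}(v')}{\lambda(B_s(v))+\lambda(B_s(v'))},\\
D_s\varphi(v)=\int_W|\varphi(v')-\varphi(v)|\,q_s(v,v')\,d\lambda(v').
\end{gather*}
The denominator is positive and finite by Lemma \ref{l:elementary}(1). The kernel $q_s$ is symmetric and $\int q_s(v,v')\,d\lambda(v')\leq1$. Integrating over the unstable leaves, we get for the norm of $L^1(\tmu_{\eta_0})$
\begin{equation}\label{e:L1}
\|D_s\varphi\|\leq2\|\varphi\|.
\end{equation}

\medskip\noindent\emph{The oscillation is small at small scales.} If $\varphi$ is continuous with compact support, then $D_s\varphi\to0$ pointwise as $s\to+\infty$. For $s\geq0$ the functions $D_s\varphi$ are uniformly bounded and vanish outside a fixed compact set, so $\|D_s\varphi\|\to0$. Such functions $\varphi$ are dense in $L^1$, because $\tmu_{\eta_0}$ is finite on compact sets by Lemma \ref{l:elementary}(3). Since $D_s$ is subadditive, \eqref{e:L1} shows that $\|D_s\varphi\|\to0$ for every $\varphi\in L^1$.

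As $X$ is compact, there is a compact set $K\subset\tX$ with $p(K)=X$. Choose a compact set $K'$ containing $B_0(v)$ for all $v\in K$. Then $\varphi=f\mathbf 1_{K'}$ is integrable, and $D_sf=D_s\varphi$ on $K$ for $s\geq0$. Thus the measure $\tdelta_s=(D_sf)\,\tmu_{\eta_0}$ satisfies
\begin{equation}\label{e:small}
\tdelta_s(K)\longrightarrow0\qquad(s\to+\infty).
\end{equation}

\medskip\noindent\emph{The oscillation is the same at all scales.} The measure $\tdelta_s$ does not depend on the way $\tmu$ is written as $f\,\tmu_{\eta_0}$. Indeed, two such expressions can both be referred to the sum of the two measures on $\cS$, and $D_s(uf)=u\,D_sf$ when $u\geq0$ depends only on $\alpha$. Changing $f$ on a null set has no effect, by \eqref{e:L1}.

A deck transformation $\gamma$ is isometric on fibres, and by Lemma \ref{l:elementary}(2) it multiplies $\lambda$ by a constant on each unstable leaf. So it preserves $q_s(v,v')\,d\lambda(v')$ and commutes with $D_s$. Over its range it turns our expression for $\tmu$ into another one, namely $\tmu=(f\circ\gamma^{-1})\,\tmu_{\gamma\cdot\eta_0}$. Hence $\tdelta_s$ is deck-invariant, and it is the lift of a measure $\delta_s$ on $X$.

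The flow preserves $f$, $\lambda$ and $\tmu_{\eta_0}$, and $G_s(B_s(v))=B_0(G_sv)$. Hence $D_sf=(D_0f)\circ G_s$, and $(G_s)_*\delta_s=\delta_0$. So the total mass $\delta_s(X)$ does not depend on $s$.

\medskip\noindent\emph{Conclusion.} Since $\delta_s(X)\leq\tdelta_s(K)$, this mass is zero by \eqref{e:small}. Thus $D_sf=0$ almost everywhere, for every $s$. Letting $s\to-\infty$ through the integers, we find that $f$ is almost everywhere constant on almost every unstable leaf. So $f=u(\alpha)$ almost everywhere, and $\tmu=\tmu_\eta$ with $\eta=u\,\eta_0$. This measure is finite by \eqref{e:massmu} and Lemma \ref{l:descent}.
\end{demo}

\subsection{The bijective correspondence}

\begin{proposition}\label{p:gibbs}
If $\eta$ is conformal, $\tmu_\eta$ is the lift of an $H$-Gibbs measure $\mu_\eta$. The map $\eta\mapsto\mu_\eta$ is a bijection from conformal measures onto $H$-Gibbs measures.
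\end{proposition}

\begin{demo}
One recovers $\eta$ from $\tmu_\eta$ by restricting to $T^1\tU$, projecting to $\cS$ and dividing by $\mu_\alpha(T^1P_x)$. So $\eta\mapsto\tmu_\eta$ is injective. By \eqref{e:equivmu}, a finite measure $\eta$ is therefore conformal if and only if $\tmu_\eta$ is deck-invariant. In that case $\tmu_\eta$ descends to a measure $\mu_\eta$, which is finite by \eqref{e:massmu}. It is $G_t$-invariant, and its unstable conditional measures are given by the $\lambda_\alpha$, so it is an $H$-Gibbs measure. Surjectivity is Proposition \ref{p:scaling}.
\end{demo}

In particular, over each chart an $H$-Gibbs measure is the integral of the measures $\mu_\alpha$ on the center unstable plaques against a unique transverse measure $\eta$.

\begin{defi}\label{d:indmu}
The measure $\widehat\mu$ induced on $\TT$ by $\mu=\mu_\eta$ is the projection of $\eta$ to $\TT$.
\end{defi}

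\paragraph{End of the proof of the Main Theorem.} By Propositions \ref{p:harm} and \ref{p:gibbs}, the harmonic measures are the $m_\eta$ and the $H$-Gibbs measures are the $\mu_\eta$, where $\eta$ ranges over the conformal measures. The measures $m_\eta$ and $\mu_\eta$ induce the same measure on $\TT$. This gives existence in both items. If $m_\eta$ and $\mu_{\eta'}$ induce the same measure, then so do $m_\eta$ and $m_{\eta'}$, and $\eta=\eta'$ by Propositions \ref{p:unique} and \ref{p:harm}. This gives uniqueness in both items.

All these maps commute with multiplication by positive constants. The statement for probability measures, with induced measures rescaled to mass one, follows. \hfill$\square$

\paragraph{Proof of the Corollary.} In hyperbolic space the harmonic class is the Lebesgue class, so $H$-Gibbs measures are Gibbs $u$-states. Project $\mu_{o,\xi}$ to $N$ and divide it by $k(o,\cdot\,;\xi)$. By Lemma \ref{l:elementary}(2), the result is invariant under the isometries fixing $\xi$, which act transitively on $N$. It is therefore a multiple of $\Leb$, and by homogeneity the factor $c_d>0$ depends only on $d$. Hence $\mu_\eta$ projects to $c_d\,m_\eta$, and Propositions \ref{p:harm} and \ref{p:gibbs} conclude. \hfill$\square$

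\subsection{Other normalizations}\label{s:norm}

The two complements below are not used in the preceding proofs.

\paragraph{Projection along plaques.} One can also project $m_\eta|_{U_i}$ or $\mu_\eta|_{T^1U_i}$ to $T_i$ along the plaques, as in \cite[\S4.3]{Al1}. By \eqref{e:massm} and \eqref{e:massmu}, both projections are equivalent to $\widehat m_\eta$, with densities $\asymp1$. They are additive in $\eta$ and satisfy \eqref{e:order} with a larger constant. The proof of Proposition \ref{p:unique} then shows that each of them determines $\eta$. This recovers the injectivity statement obtained in \cite{Al1} by the Hopf argument.

\paragraph{Equal total masses.} The reference measures on horospheres may be multiplied by a positive function that is constant on the leaves of $\F$. We show that one such choice makes the correspondence preserve total mass.

By Garnett's ergodic decomposition \cite{Gar,C}, there is a saturated Borel set, of full measure for all harmonic measures, and on it a Borel family of harmonic probability measures $m^y$, constant on leaves, such that $m=\int m^y\,dm(y)$ for every harmonic $m$. Write $m^y=m_{\eta^y}$. The measure $\eta^y$ is Borel in $y$, because $\eta\mapsto\tm_\eta$ is a Borel injection. Put $\ell(y)=\mu_{\eta^y}(X)$ on this set and $\ell=1$ elsewhere. Then $\ell$ is constant on leaves, and $\ell\asymp1$ by \eqref{e:massm} and \eqref{e:massmu}.

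For conformal $\eta$, injectivity gives $\eta=\int\eta^y\,dm_\eta(y)$, hence $\mu_\eta(X)=\int\ell\,dm_\eta$. Now replace $\lambda_\alpha$ by $\lambda_\alpha/\ell(x)$. The unique $H$-Gibbs measure inducing $\widehat m_\eta$ becomes $\mu_{\eta/\ell}$, whose mass is $\int\ell\,dm_{\eta/\ell}=m_\eta(M)$. With this choice the Main Theorem holds for probability measures with no rescaling at all.

\end{document}
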